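# THE CRITICAL SIZE OF DATA FOR THE NAVIER–STOKES EQUATION ON THIN PERIODIC DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global regularity for the Navier–Stokes equation on a periodic box of thickness $\epsilon$ when the initial data in $H^1$ and the force in $L_2$ are at most a small constant times $\epsilon^{-1/2}$. This gains a factor $\epsilon^{-1/2}$ over a theorem of Montgomery-Smith, and removes the logarithm from the later results of Kukavica and Ziane and of Zhao. The force may in fact be of size $\epsilon^{-b}$ for any $b<5/6$, and for any $b<3/2$ if the thin average of its third component is of size $\epsilon^{-1/2}$. In the general form of our theorem, the recent construction of forced blowup shows that the bound on the data is optimal up to a constant, and that the exponent $3/2$ cannot be raised. Assuming a polynomial bound on that construction, we also obtain blowup with data of size $\epsilon^{-1/2-\delta}$ and force of size $\epsilon^N$.

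## §1. Introduction

A fluid in a very thin periodic box ought to behave like a two-dimensional fluid, and two-dimensional flows stay smooth. Raugel and Sell [RS1], [RS2] turned this expectation into global regularity theorems for large data. This paper is about how large the data can be.

Let $\Omega_\epsilon=[0,l_1]\times[0,l_2]\times[0,\epsilon]$, with $l_1\ge l_2\ge4\epsilon$ and periodic boundary conditions. Write $L$ for the orthogonal projection onto divergence-free fields of mean zero. We study

$$\partial_tu=\nu\Delta u-L(u\cdot\nabla u)+f, \tag{1}$$

where $u=Lu$ and $f=Lf$. If $u(0)\in H^1$ and $f$ is bounded in $L_2$, there is a unique maximal strong solution, continuous in $H^1$ and locally square integrable in $H^2$. If its lifespan is finite, its $H^1$ norm is unbounded, and we say that it *blows up* (see [CF]). Put

$$U=\|\nabla u(0)\|_2,\quad F=\sup_t\|f(t)\|_2,\quad M=\max\Big\{U,\frac{l_1}{\nu}F\Big\},\quad K=\frac{\nu l_2^{1/2}}{l_1},\quad \ell=\frac{l_1}{\epsilon}.$$

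Montgomery-Smith [M, Theorem 1] reached the following conclusion under the hypothesis $M\le c^{-1}K$.

**Theorem 1.** *There is an absolute constant $c$ such that, if*

$$M\le c^{-1}K\ell^{1/2}=c^{-1}\nu\,(l_2/l_1)^{1/2}\,\epsilon^{-1/2},$$

*then the strong solution of (1) is global, and*

$$\|\nabla u(t)\|_2\le c\max\{M,\ K^{-1}\ell^{1/2}M^2\}\qquad(t\ge0).$$

*The upper limit as $t\to\infty$ obeys the same bound with $l_1F/\nu$ in place of $M$.*

Let $P$ denote averaging in the third coordinate $z$. Theorem 1 is contained in the case $a=b=1/2$ of the next result.

**Theorem 2.** *Let $1/2\le a\le b$ and $2a+b<5/2$. There is a constant $c=c(a,b)$ such that the conclusions of Theorem 1 hold whenever $U\le c^{-1}K\ell^{1/2}$ and, for all $t\ge0$,*

$$\frac{l_1}{\nu}\|f(t)\|_2\le c^{-1}K\big(\ell^{b}+\ell^{3/2}e^{-\nu t/\epsilon^2}\big),\qquad
\frac{l_1}{\nu}\|Pf_3(t)\|_2\le c^{-1}K\big(\ell^{a}+\ell^{3/2}e^{-\nu t/\epsilon^2}\big).$$

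In particular one may take $a=b<5/6$, or $a=1/2$ and any $b<3/2$.

To compare with earlier work, take $\nu,l_1,l_2$ of order one. The papers of Moise, Temam and Ziane [MTZ], Iftimie [I], and Iftimie and Raugel [IR] treat $Pu(0)$ and $u(0)-Pu(0)$ separately. The last two admit data rougher than $H^1$, which we do not consider. For a bound on the whole gradient, the successive hypotheses on the initial data have been

$$\begin{aligned}
U&\le c^{-1} &&\text{(Montgomery-Smith [M])},\\
U&\le c_\delta^{-1}\epsilon^{-1/2+\delta} &&\text{(Kukavica and Ziane [KZ1])},\\
U&\le c^{-1}\epsilon^{-1/2}|\log\epsilon|^{-3/2} &&\text{(Kukavica and Ziane [KZ2])}.
\end{aligned}$$

The best result known to us is that of Zhao [Z], who requires

$$\|(\partial_x,\partial_y)u(0)\|_2\le C^*\epsilon^{-1/2}|\log\epsilon|^{-3/2},\qquad \|\partial_zu(0)\|_2\le c^{-1}\epsilon^{-1/2},$$

with $C^*$ arbitrary and $\epsilon$ small depending on $C^*$. Theorem 1 removes the logarithm for all three derivatives.

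The quantities $\epsilon^{1/2}U$ and $\epsilon^{3/2}F$ are invariant under the scaling of the equation. To show that they mark real thresholds, we use a theorem of OpenAI [O, Theorem 1.1]; see also Lei and Ren [LR1, Theorem 1.1], [LR2, Corollary 1.3]. After a dilation and a shift of time it reads as follows, with $B_\rho$ the ball of radius $\rho$ about the origin.

> **(B)** There is a smooth solution $V$ of the Navier–Stokes equation on $\mathbb R^3\times[-T_0,0)$, with viscosity one and a force $G$ that is smooth up to $t=0$. The velocity, pressure and force are supported in a fixed compact subset of $B_1$. We have $V(-T_0)=0$ and $\iint|\nabla V|^2<\infty$, and $V$ is unbounded as $t\uparrow0$. Every derivative of $G$ vanishes at $(x,t)=(0,0)$. On each set $|x|\ge\rho>0$, the derivatives of $V$ remain bounded.

The vanishing of $G$ is stated in [LR2]. The last assertion is from [O, Theorem 3.1(ii) and the proof of Lemma 10.2], as recorded in [CIV, §1]. Theorems 1 and 2 do not depend on these preprints.

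**Theorem 3.** *Let $\nu=l_1=l_2=1$.*

*(i) There is a constant $C$ such that, for every $\epsilon$, some solution with $u(0)=0$, $Pf_3=0$ and $F\le C\epsilon^{-3/2}$ blows up.*

*(ii) For each $\delta>0$ there is a constant $C_\delta$ such that, for every $\epsilon$, some solution with $U\le C_\delta\epsilon^{-1/2}$, $F\le\delta\epsilon^{-3/2}$ and $f(t)=0$ for $t\ge\epsilon^2$ blows up.*

So in Theorem 2 one cannot take $b>3/2$. Nor can one multiply the bound on $U$ by a large constant, however small the constant in the bounds on $f$.

The force in (ii) is too large for Theorem 1. To reach that theorem we need a quantitative form of the last assertion of (B):

$$|\partial_x^\alpha\partial_t^jV(x,t)|\le C_{\alpha,j}\,|x|^{-K_{\alpha,j}}\quad\text{for all }\alpha,j,\text{ with some finite }C_{\alpha,j},K_{\alpha,j}. \tag{H}$$

One expects (H) from the construction, in which amplitudes and frequencies are powers of the similarity scale. It is not among the conclusions quoted above, and we have not verified it, so we keep it as a hypothesis.

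**Theorem 4.** *Let $\nu=l_1=l_2=1$, and assume (H). Given $\delta>0$ and $N>0$, for every sufficiently small $\epsilon$ some solution with $U\le\epsilon^{-1/2-\delta}$ and $F\le\epsilon^N$ blows up.*

Thus, under (H), the exponent in Theorem 1 is the best possible. We do not decide the endpoint $b=3/2$, the optimality of $5/6$, or the sharpness of Theorem 1 when $f=0$. An announcement of unforced blowup by Alpöge and Buckmaster is reported in [LR2]; we make no use of it.

The difficulty in Theorem 1 comes from the third component of $Pu$. It is carried along by the horizontal flow, which can stretch its gradient and make it large in $L_2$. We show that this gradient nevertheless stays small in $L_2+L_q$, once the box is rescaled to have thickness one. That is enough to keep the dependence on $z$ under control.

We now fix notation and collect the standard inequalities. Put

$$\beta=\tfrac32-a,\qquad\gamma=\tfrac32-b,\qquad \frac5q=\beta+\frac\gamma2-1 .$$

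The hypotheses of Theorem 2 give

$$0<\gamma\le\beta\le1,\qquad 0<5/q\le\gamma/2,\qquad q\ge10. \tag{2}$$

The letter $c$ stands for constants that may change from line to line. Until Theorem 2 is proved, they depend only on $a$ and $b$. We work on $\Omega=\Sigma\times[0,1]$, where $\Sigma=[0,\ell]\times[0,\ell']$ and $\ell/2\le\ell'\le\ell$. A function independent of $z$ has the same norms on $\Sigma$ as on $\Omega$.

Cutting either domain into boxes with sides of order one gives $\|h\|_p\le c\|h\|_{H^1}$ for $2\le p\le4$, and $\|h\|_\infty\le c\|h\|_{H^2}$. If $Ph=0$, then $\|h\|_{H^2}\le c\|\Delta h\|_2$. If $h$ has mean zero, then $\|h\|_2\le c\ell\|\nabla h\|_2$, and on $\Sigma$ we have the dilation invariant inequalities

$$\|h\|_2^2\le c\|h\|_1\|\nabla h\|_2,\qquad \|h\|_p\le c\|h\|_2^{2/p}\|\nabla h\|_2^{1-2/p}\quad(p=4,q). \tag{3}$$

Define

$$\|h\|_*=\inf\{\|h_1\|_2+\|h_2\|_q:h=h_1+h_2\}.$$

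By the Hölder and Sobolev inequalities,

$$\int|h|\,Z^2\le c\|h\|_*\big(\|Z\|_2^2+\|\nabla Z\|_2^2\big). \tag{4}$$

Finally, the Calderón–Zygmund theorem gives $\|\nabla r\|_*\le c\|\operatorname{curl}r\|_*$ for divergence-free fields $r$ on $\Sigma$.

## Transport by Flows Independent of $z$

Let $r$ be a divergence-free field on $\Sigma\times[0,T]$, smooth in space. Write $S(t,\tau)$ for the solution operator of

$$\partial_t\varphi+r\cdot\nabla\varphi=\Delta\varphi$$

from time $\tau$ to time $t$, acting on functions of mean zero. It is a contraction on every $L_p$. Throughout, $\theta=t-\tau$.

**Lemma 5.** *There is $c_0>0$ such that the following hold if $\|\nabla r\|_*\le c_0$ on $[0,T]$.*

*(i) $\|S(t,\tau)\varphi\|_q\le c\,\theta^{-1/2+1/q}e^{-\theta/(c\ell^2)}\|\varphi\|_2$.*

*(ii) If $\|\nabla r\|_*\le k$ on $[t-\theta/2,t]$, then*

$$\|\nabla S(t,\tau)\varphi\|_q\le c\,(k+\theta^{-1})^{1/2}\,\|S(t-\theta/2,\tau)\varphi\|_q .$$

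*(iii) If $\partial_t\varphi+r\cdot\nabla\varphi-\Delta\varphi=g$, then $\frac d{dt}\|\nabla\varphi\|_2^2\le\|\nabla\varphi\|_2^2+\|g\|_2^2$.*

**Proof:** Part (i) is Nash's argument [N]. The energy identity, the $L_1$ contraction and the first inequality in (3) show that $S(t,\tau)$ maps $L_1$ to $L_2$ with norm at most $c\theta^{-1/2}$. The same holds for its adjoint, so $\|S(t,\tau)\varphi\|_\infty\le c\theta^{-1/2}\|\varphi\|_2$. Poincaré's inequality gives $\|S(t,\tau)\varphi\|_2\le e^{-\theta/(c\ell^2)}\|\varphi\|_2$. Interpolate between these two bounds.

For (ii), we may assume $k\le c_0$. Let $\psi=S(\cdot,\tau)\varphi$ and $A=\|\psi(t-\theta/2)\|_q$. On $[t-\theta/2,t]$ set

$$Y=\int|\nabla\psi|^q,\qquad I=\int|\nabla\psi|^{q-2}|\nabla^2\psi|^2 .$$

Take the gradient of the equation, multiply by $|\nabla\psi|^{q-2}\nabla\psi$, and integrate. Using (4) with $Z=|\nabla\psi|^{q/2}$, we get

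$$\tfrac1qY'+I\le\int|\nabla r|\,|\nabla\psi|^q\le ck(Y+I).$$

If $c_0$ is small, this gives $Y'+I\le ckY$. Integration by parts and Hölder's inequality give

$$Y=-\int\psi\operatorname{div}(|\nabla\psi|^{q-2}\nabla\psi)\le cA\,Y^{(q-2)/(2q)}I^{1/2}.$$

Hence $y=Y^{2/q}$ satisfies $y'\le cky-y^2/(cA^2)$. Whatever its initial value, after time $\theta/2$ such a function is at most $cA^2(k+\theta^{-1})$.

For (iii), multiply by $-\Delta\varphi$, integrate the drift term by parts, and use (4):

$$\tfrac12\tfrac d{dt}\|\nabla\varphi\|_2^2+\|\Delta\varphi\|_2^2\le cc_0\big(\|\nabla\varphi\|_2^2+\|\Delta\varphi\|_2^2\big)+\|g\|_2\|\Delta\varphi\|_2 .$$

It suffices to take $cc_0\le1/2$. Q.E.D.

For a source in divergence form, the energy identity gives

$$\Big\|\int_{t_1}^{t_2}S(t_2,\tau)\operatorname{div}H(\tau)\,d\tau\Big\|_2\le\|H\|_{L_2(\Sigma\times(t_1,t_2))}. \tag{5}$$

Over long times we can do much better in $L_q$. Set

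$$m(t)=e^{-t}+\ell^{-\gamma},\qquad \kappa(t)=t^{-1/2+1/q}+\ell^{-\gamma+2/q}.$$

For $t\ge1$ we have $1/t\le\kappa(t)\le2$, $\kappa(t/2)\le2\kappa(t)$ and $m(t-1)\le c\kappa(t)$. Functions defined on $[0,T]$ are extended by zero in time integrals.

**Lemma 6.** *Under the hypothesis of Lemma 5, suppose that $\|H\|_{L_2(\Sigma\times(\tau,\tau+1))}\le m(\tau)$ for all $\tau\ge0$. Then for $1\le t\le T$,*

$$\Big\|\int_0^{t-1}S(t-\tfrac12,\tau)\operatorname{div}H(\tau)\,d\tau\Big\|_q\le c\,\kappa(t).$$

**Proof:** Divide $[0,t-1]$ into the intervals $[t_j,t-2^j]$, where $t_j=\max\{t-2^{j+1},0\}$ and $1\le2^j<t$. By (5), the source on the $j$th interval produces, at time $t-2^j$, a function with $L_2$ norm at most $c(e^{-t_j}+2^{j/2}\ell^{-\gamma})$. This function then evolves freely for a time at least $2^{j-1}$. By Lemma 5(i), the total is at most

$$c\sum_j2^{-j(1/2-1/q)}e^{-t_j}+c\,\ell^{-\gamma}\sum_j2^{j/q}e^{-2^j/(c\ell^2)}.$$

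In the first sum, the terms with $2^j\le t/4$ contribute at most $ce^{-t/2}$, and the remaining two at most $ct^{-1/2+1/q}$. The second sum is at most $c\ell^{2/q}$. Q.E.D.

## Proof of Theorems 1 and 2

Let $n$ be the integer part of $l_1/l_2$, and regard $u$ as having period $nl_2$ in $y$. Define

$$\tilde u(x,t)=\frac\epsilon\nu\,u\Big(\epsilon x,\frac{\epsilon^2t}\nu\Big),\qquad \tilde f(x,t)=\frac{\epsilon^3}{\nu^2}\,f\Big(\epsilon x,\frac{\epsilon^2t}\nu\Big).$$

These solve (1) with viscosity one on $\Omega$, where $\ell'=nl_2/\epsilon$. Their norms are

$$\|\nabla\tilde u\|_2=(n\epsilon)^{1/2}\nu^{-1}\|\nabla u\|_2,\qquad\|\tilde f\|_2=(n\epsilon^3)^{1/2}\nu^{-2}\|f\|_2 .$$

We drop the tildes. The hypotheses become

$$\|\nabla u(0)\|_2\le\eta,\qquad\|f(t)\|_2\le\eta\,m(t),\qquad\|Pf_3(t)\|_2\le\eta(e^{-t}+\ell^{-\beta}), \tag{6}$$

where we are free to choose $\eta\le1$ small. We must prove global existence and the bound $\|\nabla u\|_2\le c(M+\ell M^2)$, where now $M=\max\{\|\nabla u(0)\|_2,\ell F\}$.

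Truncating the spatial Fourier series of $u(0)$ and $f$ preserves (6), and uniform $H^1$ bounds pass to the limit. So we may assume that the data and force are smooth in space. The solution is then smooth in space throughout its lifespan.

Write $v=Pu$ and $w=u-v$. Let $r=(v_1,v_2)$, $s=v_3$ and $\omega=\operatorname{curl}r$. Averaging (1) gives

$$\begin{aligned}
\partial_t\omega+r\cdot\nabla\omega-\Delta\omega&=\operatorname{div}(g_2,-g_1),\\
\partial_ts+r\cdot\nabla s-\Delta s&=g_3,
\end{aligned}\qquad g=Pf-P(w\cdot\nabla w). \tag{7}$$

Here $P(w\cdot\nabla w_3)=\operatorname{div}R$, with $R=P(w_1w_3,w_2w_3)$.

Consider the continuous function

$$\mathcal N(t)=\|\nabla v(t)\|_*+\|\nabla w(t)\|_2,$$

which satisfies $\mathcal N(0)\le2\eta$. Suppose that $\mathcal N\le c_0$ on $[0,T]$, where $c_0$ is as in Lemma 5 and will be decreased if necessary. We shall show that

$$\mathcal N\le c\eta\quad\text{on }[0,T]. \tag{8}$$

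**The part that depends on $z$.** Multiply (1) by $-\Delta w$ and integrate. The term $v\cdot\nabla v$ drops out, because it is independent of $z$. Integration by parts and (4) give

$$\Big|\int(u\cdot\nabla w)\cdot\Delta w\Big|\le c\int|\nabla u|\,|\nabla w|^2\le c\,\mathcal N\|\Delta w\|_2^2 .$$

Also

$$\|w\cdot\nabla v\|_2\le c\|\nabla v\|_*\big(\|w\|_\infty+\|w\|_{2q/(q-2)}\big)\le c\,\mathcal N\|\Delta w\|_2 .$$

For small $c_0$ it follows that

$$\tfrac d{dt}\|\nabla w\|_2^2+\|\Delta w\|_2^2\le2\|f\|_2^2. \tag{9}$$

Since $\|\Delta w\|_2\ge2\pi\|\nabla w\|_2$, Gronwall's inequality and (6) yield

$$\|\nabla w(t)\|_2+\|\Delta w\|_{L_2(\Omega\times(t,t+1))}\le c\eta\,m(t).$$

We have $\|R\|_2\le c\|\nabla w\|_2^2$ and $\|w\cdot\nabla w\|_2\le c\|\nabla w\|_2\|\Delta w\|_2$. Therefore

$$\|g\|_{L_2(\Sigma\times(t,t+1))}+\|R\|_{L_2(\Sigma\times(t,t+1))}\le c\eta\,m(t). \tag{10}$$

**The horizontal flow.** From (5), (7) and (10) we get $\|\omega(t)\|_2\le c\eta(1+\ell^{-\gamma}t^{1/2})$. Thus

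$$\|\nabla r(t)\|_2\le c\eta\qquad\text{for }t\le\max\{2,\ell^{2\gamma}\}. \tag{11}$$

For $t\ge1$, Duhamel's formula splits $\omega(t)$ into three parts. The initial value contributes at most $c\eta t^{-1/2+1/q}$ in $L_q$, by Lemma 5(i). The source on $[0,t-1]$ contributes at most $c\eta\kappa(t)$ in $L_q$, by Lemma 6. The source on $[t-1,t]$ contributes at most $c\eta\,m(t-1)$ in $L_2$, by (5). Hence

$$\|\nabla r(t)\|_*\le c\eta\,\kappa(t)\qquad(t\ge1). \tag{12}$$

Combining this with Lemma 5, we find that for $t\ge2$ and $0\le\tau<t$,

$$\|\nabla S(t,\tau)\varphi\|_q\le c\,\big(\kappa(t)+\theta^{-1}\big)^{1/2}\min\Big\{\|\varphi\|_q,\ \theta^{-1/2+1/q}e^{-\theta/(c\ell^2)}\|\varphi\|_2\Big\}. \tag{13}$$

**The sources for the vertical flow.** For $t\le2$, Lemma 5(iii) and (10) give $\|\nabla s(t)\|_2\le c\eta$. For $t\ge2$, write $s(t)=s_0+s_1+s_2+s_3$, where

$$\begin{aligned}
s_0&=S(t,0)s(0),& s_1&=\int_0^{t-1}S(t,\tau)Pf_3\,d\tau,\\
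s_2&=-\int_0^{t-1}S(t,\tau)\operatorname{div}R\,d\tau,& s_3&=\int_{t-1}^tS(t,\tau)g_3\,d\tau .
\end{aligned}$$

Lemma 5(iii) gives $\|\nabla s_3\|_2\le c\eta$. Lemma 6, followed by (13) with $\theta=1/2$, gives $\|\nabla s_2\|_q\le c\eta$.

For $s_1$ we use (6) and (13). The term $\eta e^{-\tau}$ in (6) contributes at most $c\eta$. With $t_*=\min\{t,\ell^2\}$, the other term contributes at most

$$c\eta\,\ell^{-\beta}\big(\ell^{2/q}+\kappa(t)^{1/2}\,t_*^{1/2+1/q}\big)\le c\eta\,\ell^{-\beta}\big(\ell^{1/2+3/q}+\ell^{1-\gamma/2+3/q}\big).$$

Because $\gamma\le1$, this is at most $c\eta\,\ell^{1-\beta-\gamma/2+3/q}$, which is at most $c\eta$ by the choice of $q$.

**The initial value of the vertical flow.** It remains to show that $\|\nabla s_0\|_q\le c\eta$. By (3) and Poincaré's inequality, $\|s(0)\|_q\le c\eta\,\ell^{2/q}$. If $t\ge\ell^{2\gamma}$, then $\kappa(t)\le2\ell^{-\gamma+2/q}$, so (13) and (2) give

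$$\|\nabla s_0\|_q\le c\eta\,\ell^{-\gamma/2+3/q}\le c\eta .$$

Now fix $t$ with $2\le t\le\ell^{2\gamma}$. Here we must avoid losing any function of $\ell$, and we do so by treating the long waves separately. Let $\Pi$ be the Fourier projection onto wave vectors of length at most $1/t$. The number of nonzero wave vectors in this range is at most $c\ell^2/t^2$. The Cauchy–Schwarz inequality and (3) therefore give, for $h$ of mean zero,

$$\|\nabla\Pi h\|_\infty\le ct^{-1}\|\nabla h\|_2,\qquad\|h-\Pi h\|_q\le c\,t^{2/q}\|\nabla h\|_2 . \tag{14}$$

On $[0,t]$, let $\bar s$ solve

$$\partial_\tau\bar s+(\Pi r)\cdot\nabla\bar s=\Delta\bar s,\qquad\bar s(0)=\Pi s(0).$$

By (11) and (14), $\int_0^t\|\nabla\Pi r\|_\infty\,d\tau\le c$. So each $L_p$ norm of $\nabla\bar s$, for $2\le p\le\infty$, grows by at most a constant factor. In particular,

$$\|\nabla\bar s(\tau)\|_q\le c\eta,\qquad\|\nabla\bar s(\tau)\|_\infty\le c\eta/t .$$

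The function $e=(r-\Pi r)\cdot\nabla\bar s$ has mean zero, and $\|e(\tau)\|_q\le c\eta\,t^{2/q-1}$ by (11) and (14). Duhamel's formula gives

$$s_0=\bar s(t)+S(t,0)\big(s(0)-\Pi s(0)\big)-\int_0^tS(t,\tau)e(\tau)\,d\tau .$$

Apply (13) to the last two terms. Since $\int_0^t(\kappa(t)+\theta^{-1})^{1/2}d\theta\le ct\,\kappa(t)^{1/2}$, we obtain

$$\|\nabla s_0\|_q\le c\eta\big(1+t^{2/q}\kappa(t)^{1/2}\big)\le c\eta\big(1+t^{-1/4+5/(2q)}+\ell^{-\gamma/2+5/q}\big).$$

By (2), this is at most $c\eta$. We have proved (8).

Choose $\eta$ so that $\max\{c,2\}\eta\le c_0/2$, with $c$ as in (8). By continuity, $\mathcal N$ never reaches $c_0$. On the bounded domain $\Omega$ this bounds $\|\nabla u\|_2$, so the solution is global.

**The size of the solution.** The explicit bound now follows as in [M, Lemma 3]. For small $c_0$ we have $\|g\|_2^2\le2F^2+\frac14\|\Delta w\|_2^2$. Put

$$\phi^2=\|\omega\|_2^2+\|\nabla w\|_2^2,\qquad\psi^2=\|\nabla s\|_2^2+\|\nabla w\|_2^2 .$$

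Combine (9) with the energy estimates for $\omega$ and $\nabla s$ from (7), using $\|\nabla s\|_4^2\le c\|\nabla s\|_2\|\Delta s\|_2$. Together with the energy estimate for $u$, this gives

$$\begin{aligned}
(\phi^2)'+\phi^2/(c\ell^2)&\le cF^2,\\
(\psi^2)'+\psi^2/(c\ell^2)&\le c\phi^2\|\nabla u\|_2^2+cF^2,\\
(\|u\|_2^2)'+\|\nabla u\|_2^2&\le c\ell^2F^2 .
\end{aligned}$$

The first inequality gives $\phi\le cM$. For a sufficiently large constant $c_1$, the function $\Theta=\psi^2+c_1M^2\|u\|_2^2$ then satisfies

$$\Theta'+\Theta/(c\ell^2)\le c(F^2+M^4),\qquad\Theta(0)\le c(M^2+\ell^2M^4).$$

Hence $\|\nabla u\|_2\le c(M+\ell M^2)$. If $M'>\ell F$, then $\phi\le cM'$ for all large $t$, and the same argument bounds the upper limit with $M'$ in place of $M$. Let $M'\downarrow\ell F$ and undo the rescaling. Q.E.D.

## Proof of Theorem 3

From now on $\Omega$ is a periodic box centered at the origin, with all sides at least $D\ge8$. Constants do not depend on $\Omega$. If $\Omega$ has sides $D/\epsilon$, $D/\epsilon$ and $D$, then shrinking it to $\Omega_\epsilon$ multiplies $U$ by $(D/\epsilon)^{1/2}$, $F$ by $(D/\epsilon)^{3/2}$, and time by $(\epsilon/D)^2$. In this section $D=8$.

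Because of its support, $V$ solves (1) on $\Omega$ with force $LG$. Its $H^1$ norm is unbounded as $t\uparrow0$, since otherwise the smoothness of $G$ would keep $V$ bounded. In each of our examples, the force is set equal to zero after the blowup time.

For (i), center one copy of $V$ at $(0,0,2)$ and add its mirror image in the plane $z=0$. The supports are disjoint, so the sum is a solution. It starts from rest and blows up. Its force is bounded in $L_2$ independently of $\Omega$, and has third component odd in $z$. Rescaling proves (i).

For (ii), fix $\chi\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$. If $h$ is divergence-free on $B_1$ and $0<\rho\le1$, put

$$E_\rho h=\operatorname{curl}\Big(\chi(x/\rho)\int_0^1\sigma\,h(\sigma x)\times x\,d\sigma\Big).$$

This field is divergence-free, is supported in $B_\rho$, and equals $h$ on $B_{\rho/2}$. Moreover $\|E_\rho h\|_2\le c\rho^{3/2}\|h\|_{C^1(B_1)}$.

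Take $h=LG(\cdot,0)$, whose Sobolev norms are bounded independently of $\Omega$, and let $h_\rho=h-E_\rho h$. Then $u=V-th_\rho$ solves (1) for $t<0$ with force

$$f=\big(LG(t)-h\big)+E_\rho h+t\Delta h_\rho-tL\big(V\cdot\nabla h_\rho+h_\rho\cdot\nabla V-t\,h_\rho\cdot\nabla h_\rho\big).$$

By (B), $V$ and $\nabla V$ are bounded on the support of $h_\rho$. Hence

$$\|f(t)\|_2\le c\rho^{3/2}+c_\rho|t| .$$

Choose $\rho$, and then $\tau\le\min\{1,T_0\}$, so that this is at most $8^{-3/2}\delta$ on $[-\tau,0)$. The norm $\|\nabla u(-\tau)\|_2$ is bounded independently of $\Omega$, and $u$ blows up at time zero. Start the solution at time $-\tau$ and rescale. Q.E.D.

## Appendix: Canceling the Force to High Order

The correction just used cancels the force to first order, apart from a term near the singular point. To go further we must also cancel the pressure that the correction induces at that point. We do this by placing small packets of waves in the initial data, away from the singularity.

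**Lemma 7.** *Assume (H), and let $n\ge1$. There are $D$ and $C$ with the following property. On every periodic box $\Omega$ with sides at least $D$, there are fields $W_k=LW_k$ with $\|W_k\|_{H^2}\le C$ such that*

$$u=V+\sum_{k=0}^nt^kW_k$$

*solves (1) on $[-T_0,0)$, with $\nu=1$ and a force satisfying $\|f(t)\|_2\le C|t|^n$.*

**Proof:** Constants may now depend on $n$. Let $X^m$ be the space of $h\in H^m(\Omega)$ whose derivatives of order at most $m-2$ vanish at the origin. For such $h$ and $|\alpha|\le m-2$,

$$|\partial^\alpha h(x)|\le c\|h\|_{H^m(B_1)}|x|^{m-2-|\alpha|}\qquad(x\in B_1).$$

Using (H), we can therefore choose integers $m_{n+1}=2,m_n,\dots,m_0$ in turn, with $m_k\ge m_{k+1}+2$, so that the following holds. For $j\le n$, multiplication by $\partial_t^jV(t)$ maps $X^{m_k}$ into $X^{m_{k+1}+1}$, and

$$\|\partial_t^jV(t)\otimes h\|_{H^{m_{k+1}+1}}\le c\|h\|_{H^{m_k}(B_1)}\qquad(-T_0\le t\le0). \tag{15}$$

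At $t=0$ we use the limits of $\partial_t^jV$ for $x\ne0$, which exist by (H). Let $V_k$ and $G_k$ be the coefficients of $t^k$ in the Taylor expansions of $V$ and $G$ at $t=0$. By (B), $G_k\in X^m$ for all $m$.

**The recursion.** Let $W_0$ be smooth, with $W_0=LW_0$, and supported in the shell $\mathcal A=\{3<|x|<4\}$. Write $T_k$ for the operation of taking the Taylor polynomial of degree $m_{k+1}-2$ at the origin. For $0\le k<n$ define

$$\begin{aligned}
\sigma_k&=\sum_{i+j=k}\big(W_i\otimes W_j+V_i\otimes W_j+W_j\otimes V_i\big),\\
h_k&=L(\operatorname{div}\sigma_k+G_k),\qquad J_k=T_kh_k,\\
(k+1)W_{k+1}&=\Delta W_k-h_k+E_1J_k .
\end{aligned}$$

By induction $W_k\in X^{m_k}$. Indeed, (15) gives $\operatorname{div}\sigma_k+G_k\in X^{m_{k+1}}$. The field $h_k$ is divergence-free and differs from this one by a curl-free field. So $J_k$ lies in the space $\mathcal H_k$ of polynomial fields of degree at most $m_{k+1}-2$ that are gradients of harmonic functions. The term $E_1J_k$ then cancels the Taylor polynomial of $-h_k$.

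With $W=\sum t^kW_k$, the force for $V+W$ is

$$f=\partial_tW-\Delta W+L\operatorname{div}(W\otimes W+V\otimes W+W\otimes V)+LG .$$

For $k<n$, its coefficient of $t^k$ is $E_1J_k$. By (15) and Taylor's theorem, it is enough to find $W_0$ such that all the $J_k$ vanish and the norms $\|W_k\|_{H^{m_k}}$ are bounded independently of $\Omega$.

**A spanning family.** Let $\Gamma(x)=1/(4\pi|x|)$ and $\mathcal H=\bigoplus_{k<n}\mathcal H_k$. For $y\in\mathcal A$, a unit vector $e$, and $\mu\in\{1,\dots,n\}$, define

$$Y(y,e,\mu)=\Big(\frac{(-2\mu)^k}{k!}\,T_k\nabla\partial_e^2\Gamma(\cdot-y)\Big)_{k<n}\in\mathcal H .$$

These vectors span $\mathcal H$. To see this, suppose that a linear functional $(\Lambda_k)_{k<n}$ annihilates them all. By Vandermonde's determinant, each function $y\mapsto\Lambda_kT_k\nabla\Gamma(\cdot-y)$ has zero Hessian on $\mathcal A$. It is harmonic for $y\ne0$ and tends to zero at infinity, so it vanishes identically. Every harmonic polynomial agrees in $B_1$ with a single layer potential on the unit sphere. Hence $\Lambda_k=0$.

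If $e$ runs through an orthonormal basis, the three vectors $Y(y,e,\mu)$ sum to zero. We may thus select a finite spanning family $Y_\iota=Y(y_\iota,e_\iota,\mu_\iota)$ with $\sum Y_\iota=0$. Let $C_0$ bound the norm of $(\lambda^{-2k}T_kLG_k)_{k<n}$ for all $\lambda\ge1$ and all $\Omega$. On the ball $\mathcal B=\{Y\in\mathcal H:|Y|\le C_0+1\}$ there are affine functions $a_\iota(Y)\ge1$ such that

$$\sum_\iota a_\iota(Y)Y_\iota=Y .$$

Choose smooth functions $\chi_\iota$, radial about $y_\iota$, with $\int\chi_\iota^2=1$. We require their supports to be disjoint, each lying in a ball about $y_\iota$ contained in $\mathcal A$. Concentric shells serve when centers coincide. Choose $\xi_\iota\perp e_\iota$ with $|\xi_\iota|^2=\mu_\iota$. For $Y\in\mathcal B$ and $\lambda\ge1$, take

$$W_0=\operatorname{curl}\sum_\iota\frac{\sqrt{2a_\iota(Y)}}{\lambda\mu_\iota}\,\chi_\iota\,(e_\iota\times\xi_\iota)\sin(\lambda\xi_\iota\cdot x).$$

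Then $A_k=\Delta^kW_0/k!$ is supported in $\mathcal A$ and satisfies $|\nabla^jA_k|\le c\lambda^{2k+j}$. Uniformly in $x$ and $Y$,

$$A_k=\sum_\iota\sqrt{2a_\iota}\,\frac{(-\mu_\iota\lambda^2)^k}{k!}\,\chi_\iota e_\iota\cos(\lambda\xi_\iota\cdot x)+O(\lambda^{2k-1}). \tag{16}$$

**The error terms.** Put $\|h\|_{m,\lambda}=\sum_{j\le m}\lambda^{-j}\|\nabla^jh\|_2$, $\rho_k=2-k/n$ and $d_k=W_k-A_k$. We claim that

$$\|d_k\|_{m_k,\lambda}+\|d_k\|_{H^{m_k}(B_{\rho_k})}\le c\lambda^{2k-1}. \tag{17}$$

This is trivial for $k=0$. Suppose it holds up to some $k<n$, and write

$$m=m_{k+1},\qquad\bar\sigma_k=\sum_{i+j=k}A_i\otimes A_j .$$

Estimate the products $A_i\otimes d_j$ using the pointwise bounds on $A_i$. Estimate $d_i\otimes d_j$ using $\|h\|_4\le c\lambda^{3/4}\|h\|_{1,\lambda}$, and the terms containing $V_i$ using (15). Since $A_i=0$ on $B_3$, we obtain

$$\|\bar\sigma_k\|_{m+1,\lambda}\le c\lambda^{2k},\qquad
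\|\sigma_k-\bar\sigma_k\|_{m+1,\lambda}\le c\lambda^{2k-1/2},\qquad
\|\sigma_k\|_{H^{m+1}(B_{\rho_k})}\le c\lambda^{2k-1}. \tag{18}$$

The field $L\operatorname{div}\sigma$ is harmonic on any open set where $\sigma$ vanishes, and its $H^{-1}$ norm is at most $\|\sigma\|_2$. Splitting $\sigma$ with a cutoff therefore gives

$$\|L\operatorname{div}\sigma\|_{H^m(B_{\rho_{k+1}})}\le c\big(\|\sigma\|_{H^{m+1}(B_{\rho_k})}+\|\sigma\|_2\big). \tag{19}$$

Consequently

$$\|h_k\|_{m,\lambda}\le c\lambda^{2k+1},\qquad |J_k|+\|h_k\|_{H^m(B_{\rho_{k+1}})}\le c\lambda^{2k}.$$

As $(k+1)d_{k+1}=\Delta d_k-h_k+E_1J_k$, this proves (17) for $k+1$.

**The choice of $Y$.** By (18) and (19),

$$J_k=T_kL\operatorname{div}\bar\sigma_k+T_kLG_k+O(\lambda^{2k-1/2}).$$

Let $L_0$ be the Leray projection on $\mathbb R^3$. The difference $(L-L_0)\operatorname{div}\bar\sigma_k$ is harmonic in $B_{D/2}$. Testing it against derivatives of a radial bump of radius $D/4$ shows that its Taylor coefficients are $O(D^{-5/2}\|\bar\sigma_k\|_2)$.

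Near the origin,

$$L_0\operatorname{div}\bar\sigma_k(x)=\nabla\int\bar\sigma_k(y):\nabla^2\Gamma(x-y)\,dy .$$

By (16), as $\lambda\to\infty$ the tensor $\lambda^{-2k}\bar\sigma_k$ converges weakly to

$$\sum_\iota a_\iota\frac{(-2\mu_\iota)^k}{k!}\,\chi_\iota^2\,e_\iota\otimes e_\iota .$$

The mean value property now shows that

$$\big(\lambda^{-2k}T_kL_0\operatorname{div}\bar\sigma_k\big)_{k<n}\longrightarrow\sum_\iota a_\iota(Y)Y_\iota=Y,$$

uniformly on $\mathcal B$.

We may therefore fix $\lambda$ and $D$, independently of $\Omega$, so that the continuous map $\Phi(Y)=(\lambda^{-2k}J_k)_{k<n}$ satisfies $|\Phi(Y)-Y|\le C_0+1$ on $\mathcal B$. By Brouwer's theorem, $Y\mapsto Y-\Phi(Y)$ has a fixed point in $\mathcal B$. At this point every $J_k$ vanishes, and (17) gives the required bounds on the $W_k$. Q.E.D.

**Proof of Theorem 4:** Choose $n$ with $n\delta>N+3/2$. Apply Lemma 7 on the box with sides $D/\epsilon$, $D/\epsilon$ and $D$. Since $\iint|\nabla V|^2<\infty$, there is $t_0\in(-\epsilon^\delta,0)$ with $\|\nabla V(t_0)\|_2\le c\epsilon^{-\delta/2}$. Start the solution at time $t_0$. It blows up at time zero, because it differs from $V$ by a field bounded in $H^1$. After rescaling to $\Omega_\epsilon$,

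$$U\le c\,\epsilon^{-1/2-\delta/2},\qquad F\le c\,\epsilon^{-3/2+n\delta}.$$

For small $\epsilon$ these imply the stated bounds. Q.E.D.

## Acknowledgments

The splitting of $u$ into $r$, $s$ and $w$, the periodic repetition in $y$, and the last step in the proof of Theorem 2 follow [M]. The use of high $L_p$ norms of the vertical velocity in this problem goes back, as far as we know, to Kukavica and Ziane. Rescaled copies of the solution of [O] are placed in a torus in [CCN]. A restart near the blowup time is used in [LR2] to make the force small on $\mathbb R^3$, by a dilation that is not available in a fixed box. Producing a prescribed mean stress from oscillations is an idea from convex integration [DS].

## References

[CCN] Cao, S.; Chi, Z.; Nie, P. Density of forces producing Navier–Stokes blowup. arXiv:2609.10262.

[CF] Constantin, P.; Foiaş, C. *Navier–Stokes equations.* University of Chicago Press, 1988.

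[CIV] Constantin, P.; Ignatova, M.; Vicol, V. Regularity of asymptotically axisymmetric solutions to the 3D Navier–Stokes equations with analytic forcing. arXiv:2609.20803.

[DS] De Lellis, C.; Székelyhidi, L., Jr. The Euler equations as a differential inclusion. *Ann. of Math.* 170 (2009), 1417–1436.

[I] Iftimie, D. The 3D Navier–Stokes equations seen as a perturbation of the 2D Navier–Stokes equations. *Bull. Soc. Math. France* 127 (1999), 473–517.

[IR] Iftimie, D.; Raugel, G. Some results on the Navier–Stokes equations in thin 3D domains. *J. Differential Equations* 169 (2001), 281–331.

[KZ1] Kukavica, I.; Ziane, M. Sur la régularité des solutions des équations de Navier–Stokes dans un domaine périodique de faible épaisseur. *C. R. Acad. Sci. Paris, Ser. I* 344 (2007), 97–102.

[KZ2] Kukavica, I.; Ziane, M. On the regularity of the Navier–Stokes equation in a thin periodic domain. *J. Differential Equations* 234 (2007), 485–506.

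[LR1] Lei, Z.; Ren, X. Finite-time blowup for Navier–Stokes with smooth forcing, Part II: Residual correction via oscillatory pulses. arXiv:2611.06869.

[LR2] Lei, Z.; Ren, X. A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing. arXiv:2611.41379.

[M] Montgomery-Smith, S. Global regularity of the Navier–Stokes equation on thin three-dimensional domains with periodic boundary conditions. *Electron. J. Differential Equations* 1999, No. 11, 1–19, with addendum.

[MTZ] Moise, I.; Temam, R.; Ziane, M. Asymptotic analysis of the Navier–Stokes equations in thin domains. *Topol. Methods Nonlinear Anal.* 10 (1997), 249–282.

[N] Nash, J. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80 (1958), 931–954.

[O] OpenAI. Finite time blowup for Navier–Stokes. Manuscript, September 2026.

[RS1] Raugel, G.; Sell, G. R. Navier–Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions. *J. Amer. Math. Soc.* 6 (1993), 503–568.

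[RS2] Raugel, G.; Sell, G. R. Navier–Stokes equations on thin 3D domains. II. Global regularity of spatially periodic solutions. *Pitman Res. Notes Math. Ser.* 299 (1994), 205–247.

[Z] Zhao, N. Global regularity of the Navier–Stokes equations on 3D periodic thin domain with large data. *Pacific J. Math.* 309 (2020), 223–256.
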